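# Geometric ergodicity of data augmentation and chained equations for multiple imputation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multiple imputations of continuous data are commonly generated by one of two Markov chains: the data augmentation algorithm of Tanner and Wong, or chained linear regressions. For general patterns of missing values, geometric ergodicity has remained open for both. We establish it by adapting a fractional-moment drift argument used by Bhattacharya, Khare and Pal for the Horseshoe posterior. First, we show that data augmentation is geometrically ergodic for every pattern under any proper conjugate prior. Under the Jeffreys prior and for almost every data set, it is geometrically ergodic whenever the posterior is proper. We also treat Student errors. Second, we prove that chained equations have a stationary distribution and approach it geometrically, under a rank condition and a counting condition that is sharp for block patterns. Finally, for data missing completely at random, we prove that the $L^2$ convergence rate of data augmentation tends to the largest fraction of missing information as the sample size grows.

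## 1 Introduction

Consider the multivariate regression model

$$y_i=B^Tx_i+\Sigma^{1/2}\varepsilon_i,\qquad i=1,\dots,n,$$

with responses $y_i\in\mathbb R^d$, fully observed covariates $x_i\in\mathbb R^p$ and independent standard normal error vectors $\varepsilon_i$. Taking $x_i=1$ gives a normal sample with unknown mean and covariance. The entries $y_{ij}$ with $(i,j)$ in an arbitrary nonempty set $E$ are missing, and the missingness mechanism is ignorable. Let $m_i$ and $c_j$ be the numbers of missing entries in row $i$ and column $j$. Let $\mathcal C$ be the set of complete rows, and put $n_0=|\mathcal C|$.

Write $z_i=(x_i^T,y_i^T)^T$ and $R_B=(-B^T,I_d)^T$, so that $R_B^Tz_i=y_i-B^Tx_i$. We give $\theta=(B,\Sigma)$ the prior density

$$|\Sigma|^{-a}\exp\{-\tfrac12\operatorname{tr}(\Sigma^{-1}R_B^T\Psi R_B)\},\tag{1.1}$$

where $a\in\mathbb R$ and $\Psi$ is a positive semidefinite matrix of order $p+d$. The independence Jeffreys prior has $\Psi=0$ and $a=(d+1)/2$. The proper normal-inverse-Wishart priors have $\Psi\succ0$ and $2a>p+2d$. Throughout,

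$$s=n-p+2a-d-1.$$

For a general pattern $E$ the posterior is intractable, and imputations are drawn from a Markov chain. *Data augmentation* [21, 19] alternates between drawing the missing entries given $\theta$ and drawing $\theta$ given the completed data. *Chained equations* [22] visit the columns in turn and impute each from a Bayesian regression on the others.

Users of either algorithm treat well separated iterates as independent draws from a stationary law $\pi$. The standard justification is geometric ergodicity of the transition kernel $K$. This means that, for some $\gamma<1$ and every starting point $x$,

$$\|K^t(x,\cdot)-\pi\|_{\rm TV}\le C(x)\gamma^t.$$

It also supplies the central limit theorems behind Monte Carlo standard errors. We will obtain it by bounding $\rho(K)$, the norm of $K$ on the mean-zero functions in $L^2(\pi)$.

For complete data with heavy-tailed errors, geometric ergodicity is studied in [8, 7]. The closest work on incomplete data is that of Li, Qin and Jones [12]. They prove geometric ergodicity for a sampler that has no imputation step and can be implemented when the pattern is *monotone*, meaning that the sets of observed coordinates are nested. For the sampler that imputes, which general patterns require, they obtain Harris ergodicity without a rate.

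Less is known about chained equations. Hughes et al. [10] give conditions under which they correspond to a joint model. Liu et al. [14] list convergence to a stationary distribution as a key question, and their general theorems take it as a hypothesis. Zhu and Raghunathan [24] study convergence when each row has at most one missing entry.

Our starting point is the Horseshoe analysis of Bhattacharya, Khare and Pal [3]. They work with the marginal chain of the scale parameters and use a drift function built from small powers of the scales, a device also found in [17, 16]. The drift coefficient is then a ratio of Gamma functions which is below one for small exponents. The data are controlled by a bound on the conditional mean that is uniform in the scales.

Small powers suit our problem, since the posterior of $\Sigma$ has polynomial tails. However, the conditional mean of a missing entry is unbounded as a function of $\Sigma$. We therefore bound the completed Gram matrix uniformly instead. This reduces each algorithm to a reference chain which depends on the pattern but not on the observed values.

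**Contribution #1.** We prove that data augmentation is geometrically ergodic for arbitrary patterns (Theorem 2.1). A proper prior of the form (1.1) needs no further assumption. Under the Jeffreys prior it suffices that the complete rows span $\mathbb R^{p+d}$, and for almost every data set this is also necessary for posterior propriety. Theorem 2.2 covers Student errors with any degrees of freedom $\nu$ under a proper prior. Under the Jeffreys prior its requirement on $\nu$ stays bounded as $n$ grows, provided a fixed fraction of rows is complete. The monotone result of [12] requires $\nu>n-p$ for this prior.

**Contribution #2.** We prove that chained linear regressions with the usual flat priors have a stationary distribution and are geometrically ergodic (Theorem 3.1). It suffices that the complete rows span $\mathbb R^{p+d}$ and that each variable is observed at least $p+2d-1$ times.

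**Contribution #3.** The rate of data augmentation is routinely approximated by that of the EM algorithm, which is the largest fraction of missing information [6, 19, 23]. The existing support consists of Gaussian approximations [18] and limit theorems for well initialized chains [11, 1]. As Ascolani and Zanella [1] point out, such limit theorems do not control the spectral gap. For data missing completely at random, we prove that $\rho(K)$ itself converges to this fraction (Theorem 4.1).

Section 2 treats data augmentation, Section 3 chained equations, and Section 4 the large-sample rate. Appendix A proves the uniform bound on the Gram matrix, and Appendix B collects the other technical results.

## 2 Geometric ergodicity of data augmentation

### 2.1 The sampler and a reference chain

We assume the following.

- **(C1)** $\Psi+\sum_{i\in\mathcal C}z_iz_i^T\succ0$.
- **(C2)** $s>c_j+d-1$ for every $j$.

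To handle normal and Student errors together, give row $i$ the covariance $\Sigma/w_i$. For normal errors $w=\mathbf 1$. For Student errors the $w_i$ are a priori independent $\chi^2_\nu/\nu$ variables.

Record the imputations in the $n\times d$ matrix $M$ with $M_{ij}=\sqrt{w_i}\,y_{ij}$ on $E$ and $M_{ij}=0$ off $E$. Put

$$G=\Psi+\sum_{i=1}^nw_iz_iz_i^T,\qquad S=G_{yy}-G_{yx}G_{xx}^{-1}G_{xy},$$

and

$$\pi_w(\theta,M)=|\Sigma|^{-(s+p+d+1)/2}\exp\{-\tfrac12\operatorname{tr}(\Sigma^{-1}R_B^TGR_B)\}.$$

For normal errors the joint posterior $\pi$ is proportional to $\pi_{\mathbf 1}$. For Student errors it is proportional to $\pi_w\prod_iw_i^{(\nu+d-m_i)/2-1}e^{-\nu w_i/2}$. Integrating out $\theta$ gives

$$\pi_w(M)=\text{const}\cdot|G_{xx}|^{-d/2}|S|^{-s/2}.\tag{2.1}$$

Let $r_i=r_i(\theta)$ be the squared Mahalanobis distance of the observed part of $y_i$ from its mean, relative to the corresponding block of $\Sigma$. A transition from $\theta$ to $\theta'$ has three steps [21, 13].

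1. For Student errors, draw $w_i\sim\chi^2_{\nu+d-m_i}/(\nu+r_i)$ independently.
2. Draw the missing entries from their normal conditional law given $\theta$, $w$ and the observed entries.
3. Draw $\Sigma'^{-1}\sim\text{Wishart}_d(s,S^{-1})$. Then draw $B'$ from the matrix normal law with mean $G_{xx}^{-1}G_{xy}$, row covariance $G_{xx}^{-1}$ and column covariance $\Sigma'$.

The resulting kernel $K_{\rm DA}$ is reversible and positive semidefinite [15]. For bounded $f$, its Dirichlet form is

$$\mathcal E(f)=\int\{f(\theta)-g(w,M)\}^2\,d\pi,\qquad g=\mathbb E[f\mid w,M].\tag{2.2}$$

Hence $\rho(K_{\rm DA})<1$ as soon as $\operatorname{Var}_\pi f\le C\mathcal E(f)$ for all bounded $f$.

We will compare $\pi_w$ with the reference density

$$\pi_0(B,\Sigma,M)=|\Sigma|^{-(s+p+d+1)/2}\exp\{-\tfrac12\operatorname{tr}\Sigma^{-1}(I+M^TM+B^TB)\}.$$

Under $\pi_0$, the matrices $B$ and $M$ are independent given $\Sigma$. Let $K_0$ be the marginal $\Sigma$-chain of the two-block Gibbs sampler for $(\Sigma,M)$. With $J_i$ the set of missing coordinates in row $i$, it moves as follows.

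1. Draw the rows $M_{i,J_i}\sim N(0,[(\Sigma^{-1})_{J_iJ_i}]^{-1})$ independently.
2. Draw $\Sigma'^{-1}\sim\text{Wishart}_d(s,(I+M^TM)^{-1})$.

### 2.2 A drift condition for the reference $\Sigma$-chain

Put $k=s-d+1$ and $c=\max_jc_j$, so that $k>c\ge1$ by (C2). Define

$$V(\Sigma)=1+\sum_{j=1}^d\Sigma_{jj}^{\delta}+\operatorname{tr}\Sigma^{-1}.$$

**Lemma 2.1.** *If $0<\delta<(k-c)/2$, then $K_0V\le\gamma V+b$ for some $\gamma<1$ and $b<\infty$.*

*Proof.* For the last term of $V$, we have $\mathbb E[\operatorname{tr}\Sigma'^{-1}\mid M]=s\operatorname{tr}(I+M^TM)^{-1}\le sd$.

Given $M$, the entry $\Sigma'_{jj}$ has the law of $(1+\sum_iM_{ij}^2)/\chi^2_k$. Given $\Sigma$, the missing entries of column $j$ are independent centered normals. Their variances are at most $\Sigma_{jj}$, because $[(\Sigma^{-1})_{JJ}]^{-1}\preceq\Sigma_{JJ}$. Thus $\sum_iM_{ij}^2$ is stochastically smaller than $\Sigma_{jj}\chi^2_c$. Since $(1+u)^\delta\le C_\epsilon+(1+\epsilon)u^\delta$ for every $\epsilon>0$,

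$$\mathbb E[(\Sigma'_{jj})^\delta\mid\Sigma]\le C_\epsilon\,\mathbb E(\chi^2_k)^{-\delta}+(1+\epsilon)\gamma(\delta)\Sigma_{jj}^\delta,\qquad
\gamma(\delta)=\frac{\Gamma(\frac c2+\delta)\,\Gamma(\frac k2-\delta)}{\Gamma(\frac c2)\,\Gamma(\frac k2)}.$$

The function $\log\gamma$ is strictly convex and vanishes at $0$ and at $(k-c)/2$. So $\gamma(\delta)<1$. Choose $\epsilon$ with $(1+\epsilon)\gamma(\delta)<1$ and sum over $j$. ∎

The sublevel sets of $V$ are compact in the positive definite cone. The $\Sigma$-marginal of $\pi_0$ is continuous. The transition density of $K_0$ is positive, and it is lower semicontinuous by Fatou's lemma. Proposition B.1 therefore shows that $\pi_0$ is integrable and $\rho(K_0)<1$.

For bounded $f(\theta)$, let $\bar f=\mathbb E_0[f\mid\Sigma]$. Conditional independence gives $\mathbb E_0[f\mid M]=\mathbb E_0[\bar f\mid M]$, whose variance is at most $\rho(K_0)\operatorname{Var}_0f$. It follows that, for every bounded $g(M)$,

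$$\int(f-\mathbb E_0f)^2\,d\pi_0\le C_0\int(f-g)^2\,d\pi_0,\qquad C_0=\frac1{1-\rho(K_0)}.\tag{2.3}$$

### 2.3 From the reference chain to the posterior

Call a set $\mathcal W$ of weight vectors *regular* if it is bounded and $\Psi+\sum_{i\in\mathcal C}w_iz_iz_i^T\succeq\epsilon I$ on $\mathcal W$ for some $\epsilon>0$.

The ratio $\pi_w/\pi_0$ need not be bounded, so the perturbation principle of Holley and Stroock [9] does not apply directly. The next lemma uses only a lower bound on the joint density and an upper bound on one marginal.

**Lemma 2.2.** *Assume (C2) and let $\mathcal W$ be regular. Then $\sup_{w\in\mathcal W}\int d\pi_w<\infty$. Moreover, there is a constant $C$ with the following property. For each bounded $f(\theta)$ there is a number $\alpha$ such that*

$$\int(f-\alpha)^2\,d\pi_w\le C\int(f-g)^2\,d\pi_w$$

*for all $w\in\mathcal W$ and all bounded $g(M)$.*

*Proof.* Let $\kappa$ be the constant of Proposition A.1, and set

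$$\tilde\pi(B,\Sigma,M)=\kappa^{-d(s+p+d+1)/2}\,\pi_0(B,\Sigma/\kappa,M).$$

By (A.2), $\tilde\pi\le\pi_w$. The $M$-marginal of $\tilde\pi$ is proportional to $|I+M^TM|^{-s/2}$. So (2.1) and (A.3) give $\pi_w(M)\le C_1\tilde\pi(M)$ uniformly on $\mathcal W$. This proves the first claim.

Rescaling $\Sigma$ preserves (2.3), so (2.3) holds for $\tilde\pi$. Let $\alpha$ be the mean of $f$ under normalized $\tilde\pi$, and let $\Delta=\int(f-g)^2d\pi_w$. Then $\int(f-g)^2d\tilde\pi\le\Delta$, and (2.3) gives

$$\int(g-\alpha)^2\,d\tilde\pi\le2(1+C_0)\Delta.$$

Since $g$ depends only on $M$, we get $\int(g-\alpha)^2d\pi_w\le2C_1(1+C_0)\Delta$. Therefore

$$\int(f-\alpha)^2d\pi_w\le\{2+4C_1(1+C_0)\}\Delta.\qquad∎$$

**Theorem 2.1.** *Let the errors be normal and the pattern $E$ arbitrary.*

*(a) Under (C1) and (C2), the posterior is proper, $\rho(K_{\rm DA})<1$, and $K_{\rm DA}$ is geometrically ergodic.*

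*(b) Both conditions hold for every data set under a proper normal-inverse-Wishart prior. Under the Jeffreys prior, (C1) implies (C2).*

*(c) Take the Jeffreys prior, and suppose that $\{x_i\}_{i\in\mathcal C}$ has rank $\min(n_0,p)$. For Lebesgue-almost every value of the observed responses, the posterior is proper if and only if $n_0\ge p+d$, and in that case $K_{\rm DA}$ is geometrically ergodic.*

*Proof.* (a) By (C1), the set $\{\mathbf 1\}$ is regular. Lemma 2.2 and (2.2) give propriety and $\rho(K_{\rm DA})<1$.

Now fix a starting point $\theta$. By Bayes' formula,

$$\int\frac{\pi(M\mid\theta)^2}{\pi(M)}\,dM=\frac{\mathbb E[\pi(\theta\mid M)\mid\theta]}{\pi(\theta)}\le C(\theta)\,\mathbb E\big[|G_{xx}|^{d/2}|S|^{s/2}\mid\theta\big].\tag{2.4}$$

The last integrand grows polynomially in $M$, which is normal given $\theta$. So (2.4) is finite. Step 3 cannot increase the chi-square divergence from stationarity. Hence $K_{\rm DA}(\theta,\cdot)$ has a density in $L^2(\pi)$, and Proposition B.2 applies.

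(b) A proper prior has $\Psi\succ0$ and $s>n+d-1$. Under the Jeffreys prior, (C1) forces $n_0\ge p+d$. Then $c_j\le n-p-d=s-d$.

(c) If $n_0\ge p+d$, then (C1) holds almost everywhere.

Suppose $n_0<p+d$. Almost everywhere, the matrix with rows $z_i^T$, $i\in\mathcal C$, still has rank $n_0$ after any one response column is deleted. So no response coordinate vanishes identically on its null space. Some null vector therefore has all its response coordinates nonzero, and Proposition B.3 shows that the posterior is improper. ∎

### 2.4 Student errors

With Student errors the weights of the complete rows can be arbitrarily small. When $\Psi$ is singular, we control them with a second small-power drift function,

$$W(\theta)=\prod_{i\in\mathcal C}(1+r_i/\nu)^\delta.$$

**Lemma 2.3.** *Assume (C2). Suppose that $n_0\ge p+d$, that any $p+d$ of the complete rows $z_i$ are linearly independent, and that*

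$$n_0(\nu+d-1)\ge(p+d-1)(\nu+d)+d(s+p).\tag{2.5}$$

*Then, for small $\delta>0$, $K_{\rm DA}W\le\gamma W+b$ with $\gamma<1$ and $b<\infty$.*

*Proof.* All sums and products run over $\mathcal C$. Write $w_i=g_i/(\nu+r_i)$ with independent $g_i\sim\chi^2_{\nu+d}$. Put $t_i=\nu/(\nu+r_i)\le1$ and $r_i'=r_i(\theta')$.

By step 3, $Q=\operatorname{tr}(\Sigma'^{-1}R_{B'}^TGR_{B'})$ has the $\chi^2_{d(s+p)}$ law and is independent of $(w,M)$. Also $\sum w_ir'_i\le Q$. The inequality of arithmetic and geometric means gives

$$\frac{W(\theta')}{W(\theta)}=\prod\Big(\frac{w_i(\nu+r_i')}{g_i}\Big)^\delta\le U_t^\delta,\qquad U_t=\Big(\frac{\sum t_ig_i+Q}{n_0}\Big)^{n_0}\prod g_i^{-1}.$$

For small $\delta$, we have $\mathbb EU_t^\delta\le\mathbb EU_{\mathbf 1}^\delta<\infty$. Hence $K_{\rm DA}W$ is bounded on each sublevel set of $W$.

Next, $\sqrt{r_i}=\|\Sigma^{-1/2}R_B^Tz_i\|$, and any $p+d$ complete rows form a basis. So the largest $r_i$ is at most a constant times the $(p+d)$th smallest, uniformly in $\theta$. Given $\epsilon\in(0,1)$, once $W(\theta)$ is large enough, all but at most $p+d-1$ of the $t_i$ are at most $\epsilon$.

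In that case $U_t$ is stochastically smaller than the variable $U$ obtained by setting $p+d-1$ of the $t_i$ to $1$ and the rest to $\epsilon$. By Jensen's inequality,

$$\frac{\mathbb E\log U}{n_0}\le\log\frac{(p+d-1+\epsilon n_0)(\nu+d)+d(s+p)}{n_0}-\mathbb E\log\chi^2_{\nu+d}.$$

The digamma bound $\psi(x)>\log(x-\frac12)$ gives $\mathbb E\log\chi^2_{\nu+d}>\log(\nu+d-1)$. By (2.5), $\mathbb E\log U<0$ for small $\epsilon$. Hence $\mathbb EU^\delta<1$ for small $\delta$, which is the required contraction outside a sublevel set. ∎

**Theorem 2.2.** *Let the errors be Student with $\nu>0$ degrees of freedom, let $E$ be arbitrary, and assume (C2). Suppose that either (i) $\Psi\succ0$, or (ii) the hypotheses of Lemma 2.3 hold. Then the posterior is proper, $\rho(K_{\rm DA})<1$, and $K_{\rm DA}$ is geometrically ergodic.*

*Proof.* In case (i), use the constant drift function $1$ and $\mathcal W=(0,1]^n$. In case (ii), use $W$ and

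$$\mathcal W=\{w\in(0,1]^n:w_i\ge\tfrac12\text{ for }i\in\mathcal C\}.$$

In both cases $\mathcal W$ is regular.

Let $A$ be a sublevel set of the drift function. By step 1, each $w_i$ is stochastically smaller than $\chi^2_{\nu+d-m_i}/\nu$. In case (ii), the $r_i$ with $i\in\mathcal C$ are also bounded on $A$. So $P(w\in\mathcal W\mid\theta)\ge\epsilon_A>0$ on $A$.

Integrate Lemma 2.2 over $w\in\mathcal W$ and use (2.2). This gives $\epsilon_A\pi(A)\le\pi(w\in\mathcal W)<\infty$ and

$$\epsilon_A\int_A(f-\alpha)^2\,d\pi\le\int_{w\in\mathcal W}(f-\alpha)^2\,d\pi\le C\mathcal E(f).$$

Proposition B.1 now yields propriety and $\rho(K_{\rm DA})<1$. The bound (2.4) holds with $(w,M)$ in place of $M$, and $(w,M)$ has finite moments of all orders given $\theta$. Proposition B.2 completes the proof. ∎

**Remark 2.1.** Under the Jeffreys prior, $s+p=n$. If $n_0/n\to q>0$, then (2.5) holds for large $n$ whenever $\nu>1+d(1-q)/q$. We do not claim that (2.5) is necessary.

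**Remark 2.2.** The variants in [13, 12] impute only some of the missing entries, or none. Their latent variable is a function of $(w,M)$. This can only increase the Dirichlet form (2.2) and decrease the left side of (2.4). Theorems 2.1 and 2.2 therefore hold for these variants as well.

## 3 Geometric ergodicity of chained equations

### 3.1 Chained equations as a Gibbs sampler

In this section $w=\mathbf 1$, $\Psi=0$ and $a=1$, so that $s=n-p-d+1$. The chain lives on the imputations $M\in\mathbb R^E$. One sweep visits the incomplete columns in a fixed order and treats column $j$ as follows.

1. On the rows where $y_{ij}$ is observed, regress $y_{ij}$ on $x_i$ and the current values of the other $d-1$ responses.
2. Draw the coefficients and the error variance $\sigma^2$ from their posterior under the prior $1/\sigma^2$.
3. Draw the missing entries of column $j$ from the resulting normal regression.

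Let $K_{\rm CE}$ be the kernel of one sweep. The regression for column $j$ has $s-c_j$ residual degrees of freedom. We assume (C1) and

- **(C3)** $s-c_j\ge m_i$ for every $(i,j)\in E$.

Condition (C3) holds whenever each column has at least $p+2d-1$ observed entries.

Let $Z$ be the $n\times(p+d-1)$ matrix of current predictors for column $j$. Integrating out the regression parameters shows that the new entries have density proportional to $\mathrm{RSS}^{-s/2}$, where RSS is the residual sum of squares over all $n$ rows. Now $\mathrm{RSS}=|G_{xx}||S|/|Z^TZ|$, and only $S$ involves column $j$. In agreement with [10, 14], $K_{\rm CE}$ is thus the column-wise Gibbs sampler for the possibly improper density

$$\pi(M)\propto|S|^{-s/2}.$$

By (A.3), the ratio of $\pi(M)$ to $\pi_0(M)\propto|I+M^TM|^{-s/2}$ is bounded above and below by positive constants.

Let $P_j$ and $P_j^0$ be the updates of column $j$ under $\pi$ and $\pi_0$, with the identity for a complete column. Write $v$ for column $j$ of $M$, and $N$ for the remaining columns. Then

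$$|I+M^TM|=|I+N^TN|\,\{1+v^T(I+NN^T)^{-1}v\}.$$

Let $I_j$ be the set of rows in which column $j$ is missing. The update $P_j^0$ draws

$$v_{I_j}=\frac{H^{1/2}\xi}{(\chi^2_{s-c_j})^{1/2}},\qquad H=\big([(I+NN^T)^{-1}]_{I_jI_j}\big)^{-1},\tag{3.1}$$

where $\xi$ is standard normal and independent of the denominator. Here $I\preceq H\preceq(I+NN^T)_{I_jI_j}$.

### 3.2 A drift condition for the reference $M$-chain

Let $\tilde K=P_1^0\cdots P_d^0P_d^0\cdots P_1^0$, which is reversible with respect to $\pi_0$. Define

$$\tilde V(M)=1+\sum_{i=1}^n\Big(\sum_{j=1}^dM_{ij}^2\Big)^\delta.$$

**Lemma 3.1.** *Assume (C3) and let $0<\delta<1/2$. Then $\tilde K^t\tilde V\le\frac12\tilde V+b$ for some integer $t\ge1$ and some $b<\infty$.*

*Proof.* Fix a row $i$ with $m=m_i\ge1$. By (3.1), an update of a column $j\in J_i$ replaces $M_{ij}^2$ by $H_{ii}\eta$. Here $H_{ii}\le1+\sum_{l\ne j}M_{il}^2$, and $\eta$ has the law $\chi^2_1/\chi^2_{s-c_j}$ conditionally on the past.

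By (C3) and a quantile coupling, the successive $\eta$'s are bounded by independent variables $\bar\eta\sim\chi^2_1/\chi^2_m$. So $(M_{ij}^2)_{j\in J_i}$ is dominated coordinatewise by the process $u\in[0,\infty)^m$ with the same starting point and the updates

$$u_j\leftarrow\Big(1+\sum_{l\ne j}u_l\Big)\bar\eta.\tag{3.2}$$

This process has an explicit stationary law. Take independent standard normals $\xi_0,\dots,\xi_m$ and set $u^*_l=\xi_l^2/\xi_0^2$. Then

$$\frac{u_j^*}{1+\sum_{l\ne j}u_l^*}=\frac{\xi_j^2}{\sum_{0\le l\le m,\ l\ne j}\xi_l^2}.$$

The right side has the law of $\bar\eta$. It is independent of $(u^*_l)_{l\ne j}$, because the length and direction of a standard normal vector are independent. So each update (3.2) preserves the law of $u^*$. Moreover $\mathbb E\|u^*\|_1^\delta<\infty$, since $\delta<1/2$.

We deduce contraction from stationarity by backward iteration, as in [4]. One step of $\tilde K$ acts on $u$ by a random affine map $u\mapsto Au+h$, where $A$ has nonnegative entries and $h$ has positive entries. Let $(A_r,h_r)$ be independent copies. After $t$ steps from $u$, the process has the law of

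$$A_1\cdots A_tu+\sum_{r=1}^tA_1\cdots A_{r-1}h_r.$$

Start from $u^*$ and use monotone convergence. The series $Y=\sum_{r\ge1}A_1\cdots A_{r-1}h_r$ then satisfies $\mathbb E\|Y\|_1^\delta\le\mathbb E\|u^*\|_1^\delta$. Its terms tend to zero and are dominated by $Y$, so

$$\mathbb E\|A_1\cdots A_th_{t+1}\|_1^\delta\to0.$$

Let $\|A\|_1$ denote the sum of the entries of $A$. Since $\|Ah\|_1\ge\|A\|_1\min_lh_l$, independence gives $\gamma_t:=\mathbb E\|A_1\cdots A_t\|_1^\delta\to0$. Subadditivity of $x\mapsto x^\delta$ now yields

$$\mathbb E\|u^{(t)}\|_1^\delta\le\gamma_t\|u^{(0)}\|_1^\delta+\mathbb E\|Y\|_1^\delta.$$

Choose $t$ with $\gamma_t\le\frac12$ for every row, and sum over the rows. ∎

**Theorem 3.1.** *Under (C1) and (C3), $\pi(M)$ is integrable, $\rho(K_{\rm CE})<1$, and $K_{\rm CE}$ is geometrically ergodic. This holds for every order of the columns.*

*Proof.* A reference sweep has a continuous positive transition density. So $\tilde K^t$ has a positive lower semicontinuous one. By Lemma 3.1 and Proposition B.1, $\pi_0$ is integrable, and hence so is $\pi$.

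The same proposition gives $\|f\|^2\le C\langle f,f-\tilde K^tf\rangle$ for mean-zero $f\in L^2(\pi_0)$. Telescoping gives $\|f-\tilde K^tf\|\le2t\sum_j\|f-P^0_jf\|$. Consequently

$$\inf_\alpha\int(f-\alpha)^2\,d\pi_0\le C'\sum_j\inf_{g_j}\int(f-g_j)^2\,d\pi_0,$$

where $g_j$ ranges over functions that do not depend on column $j$. Since $\pi$ and $\pi_0$ are comparable, this inequality also holds for $\pi$, with another constant $C''$ [9].

We pass to a sweep by the usual argument for products of projections; see [5]. Take a mean-zero $f\in L^2(\pi)$, and put $f_0=f$ and $f_j=P_jf_{j-1}$. Then

$$\|f\|^2-\|f_d\|^2=\sum_j\|f_{j-1}-f_j\|^2.$$

Since $f_j$ does not depend on column $j$,

$$\|f\|^2\le C''\sum_j\|f-f_j\|^2\le C''d^2\big(\|f\|^2-\|f_d\|^2\big).$$

The labeling of the columns was arbitrary, so $\rho(K_{\rm CE})<1$.

Finally, fix a starting point. Let $k$ and $k_0$ be the densities after one true sweep and one reference sweep. Comparability of the targets gives $k\le Ck_0$. The density $k_0$ is bounded, because $H\succeq I$ in (3.1). The domination (3.2) gives $\int\tilde Vk_0<\infty$.

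With $\epsilon=2\delta/(ds)$, we have $\pi^{-\epsilon}\le C\tilde V$. Hence $\int k^{1+\epsilon}\pi^{-\epsilon}<\infty$, and Proposition B.2 applies. ∎

**Remark 3.1.** Neither hypothesis can be dropped. Suppose (C1) holds, $c$ rows miss the same $m$ columns, and the other rows are complete. Then $\pi_0(M)$ is a matrix $t$ kernel, which is integrable exactly when $s>c+m-1$. So (C3) is necessary for integrability of $\pi$ on these patterns.

Suppose instead that $n_0<p+d$, $s>d-1$ and $G_{xx}\succ0$. For the generic data of Theorem 2.1(c), Proposition B.3 with $a=1$ shows that $\pi(M)$ has infinite mass, however large $n$ is.

**Remark 3.2.** Theorem 3.1 concerns linear regressions in which every other variable is a predictor. It does not cover incompatible conditional models.

## 4 The convergence rate of data augmentation in large samples

### 4.1 The fraction of missing information

The constants in Section 2 are not uniform in $n$, so the limiting rate needs a separate argument. Take normal errors, $x_i=1$ and $\Psi=0$, with $a$ and $d$ fixed.

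Index the coordinates of $z_i$ by $0,\dots,d$. Identify $\theta$ with the moment matrix $\Theta=\mathbb E_\theta z_iz_i^T$. It ranges over the set $\mathcal G$ of positive definite matrices with $\Theta_{00}=1$. The tangent space $\mathcal T$ consists of the symmetric matrices $A$ with $A_{00}=0$.

A *pattern* is the set $O\ni0$ of observed coordinates of a row, and $A_O$ denotes the corresponding principal submatrix. Let $q_{n,O}$ be the proportion of rows with pattern $O$. Let $T_{n,O}$ be the average of $(z_iz_i^T)_O$ over those rows. We assume the following.

- **(C4)** All patterns belong to a fixed family that includes the complete pattern. There is $\Theta^*\in\mathcal G$ such that $q_{n,O}\to q_O>0$ and $T_{n,O}\to\Theta_O^*$ for every $O$ in the family.

Let $q$ be the limiting proportion of complete rows. Condition (C4) holds almost surely when the rows and their patterns are i.i.d., the data are missing completely at random, $q>0$, and the covariance of $y_i$ is finite and nonsingular. The data need not be normal.

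The Fisher inner product is $\langle A,A'\rangle_\Theta=\frac12\operatorname{tr}(\Theta^{-1}A\Theta^{-1}A')$. Equip $\mathcal T$ with $\langle\cdot,\cdot\rangle_{\Theta^*}$. The *fraction of missing information* [6] is the self-adjoint operator $\Lambda$ on $\mathcal T$ defined by

$$\langle(I-\Lambda)A,A'\rangle_{\Theta^*}=\sum_Oq_O\langle A_O,A'_O\rangle_{\Theta^*_O}.$$

The matrix $\Theta_O^{-1/2}A_O\Theta_O^{-1/2}$ is an orthogonal compression of $\Theta^{-1/2}A\Theta^{-1/2}$. So $\|A_O\|_{\Theta_O}\le\|A\|_\Theta$, and hence $0\preceq\Lambda\preceq(1-q)I$.

The Kullback–Leibler divergence between two normal laws is

$$D(\Theta_1\|\Theta_2)=\tfrac12\sum_l(\lambda_l-1-\log\lambda_l),$$

where the $\lambda_l$ are the eigenvalues of $\Theta_2^{-1}\Theta_1$.

Let $T=n^{-1}\sum_iz_iz_i^T$ be the completed moment matrix. The EM map $F_n(\Theta)$ is its expectation under the imputation step. The normal conditioning formulas give

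$$F_n(\Theta)=\Theta+\sum_Oq_{n,O}\,\Theta_{\cdot O}\Theta_O^{-1}(T_{n,O}-\Theta_O)\Theta_O^{-1}\Theta_{O\cdot}.$$

Equivalently, for every symmetric $A$,

$$\langle\Theta-F_n(\Theta),A\rangle_\Theta=\sum_Oq_{n,O}\langle\Theta_O-T_{n,O},A_O\rangle_{\Theta_O}.\tag{4.1}$$

Given $T$, the next state $\Theta'$ has density proportional to $|\Theta'|^{-a}e^{-nD(T\|\Theta')}$ on $\mathcal G$. If $T=LL^T$ with $L$ the lower Cholesky factor, we can therefore write

$$\Theta'=LU_nL^T,\tag{4.2}$$

where $U_n$ is independent of $T$.

By the Wishart and normal draws in step 3, $\sqrt n(U_n-I)$ is tight. Its unnormalized density converges locally uniformly to $\exp(-\frac12\|A\|_I^2)$. So it converges in total variation to the standard normal law on $(\mathcal T,\langle\cdot,\cdot\rangle_I)$.

### 4.2 Drift and local limit analysis

**Lemma 4.1.** *Assume (C4). For large $n$, $F_n$ has a fixed point $\hat\Theta_n$, and $\hat\Theta_n\to\Theta^*$. The derivative $F_n'(\Theta_n)$ tends to $\Lambda$ whenever $\Theta_n\to\Theta^*$. If $nD(F_n(\Theta_n)\|\Theta_n)$ is bounded along a subsequence, then so is $\sqrt n(\Theta_n-\hat\Theta_n)$.*

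*Proof.* The maps $F_n$ converge locally uniformly, together with their derivatives, to a map $F$ with $F(\Theta^*)=\Theta^*$. Differentiating the limit of (4.1) at $\Theta^*$ gives $F'(\Theta^*)=\Lambda$.

So for large $n$, $F_n$ maps a fixed small ball around $\Theta^*$ into itself, with Lipschitz constant at most $1-q/2$. This gives $\hat\Theta_n\to\Theta^*$. On that ball,

$$\|\Theta-F_n(\Theta)\|_{\Theta^*}\ge\tfrac q2\|\Theta-\hat\Theta_n\|_{\Theta^*}.\tag{4.3}$$

For arbitrary $\Theta\in\mathcal G$, put $u=\|\Theta-\Theta^*\|_\Theta$. Then $\|\Theta^{-1}\|_{\rm op}\le C(1+u)$. Hence $\|\Theta_O^*-T_{n,O}\|_{\Theta_O}\le o(1)(1+u)$, uniformly in $\Theta$.

Take $A=\Theta-\Theta^*$ in (4.1), and write $\Theta_O-T_{n,O}=A_O+(\Theta^*_O-T_{n,O})$. Among the nonnegative terms $q_{n,O}\|A_O\|^2_{\Theta_O}$, keep only that of the complete pattern. The Cauchy–Schwarz inequality gives

$$\|\Theta-F_n(\Theta)\|_\Theta\ge(q-o(1))\,u-o(1),\tag{4.4}$$

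uniformly in $\Theta$.

If $D(F_n(\Theta_n)\|\Theta_n)=O(1/n)$, the left side of (4.4) at $\Theta_n$ is $O(n^{-1/2})$. Hence $\Theta_n\to\Theta^*$, and (4.3) finishes the proof. ∎

Let $\ell_n$ be the negative observed-data log-likelihood divided by $n$.

**Lemma 4.2.** *Assume (C4). For every $\eta>0$ there is $r<\infty$ such that, for all large $n$,*

$$P\big(\ell_n(\Theta')\ge\ell_n(\Theta)\mid\Theta\big)\le\eta\qquad\text{whenever }\sqrt n\,\|\Theta-\hat\Theta_n\|_{\Theta^*}>r.$$

*Proof.* Write $F=F_n(\Theta)$, which is positive definite for large $n$. The basic EM inequality [6] reads

$$\ell_n(\Theta')-\ell_n(\Theta)\le D(F\|\Theta')-D(F\|\Theta).$$

By Lemma 4.1, for any $R$ there is $r$ such that, for large $n$, $nD(F\|\Theta)>R$ on the stated region. It remains to show that $nD(F\|\Theta')$ is tight, uniformly in $\Theta$.

Let $v^TFv=1$. Given $\Theta$, the variables $v^Tz_i$ are independent $N(a_i,b_i)$, possibly degenerate, with $n^{-1}\sum_i(a_i^2+b_i)=1$. The variance $b_i$ depends only on the pattern of row $i$, so $b_i\le1/\min_Oq_{n,O}$. Thus

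$$\operatorname{Var}(v^TTv)=\frac1{n^2}\sum_i(2b_i^2+4a_i^2b_i)\le\frac4{n\min_Oq_{n,O}}.$$

By polarization, $F^{-1/2}TF^{-1/2}=I+O_P(n^{-1/2})$, uniformly in $\Theta$. By (4.2), the eigenvalues of $F^{-1}\Theta'$ are then $1+O_P(n^{-1/2})$. So $D(F\|\Theta')=O_P(1/n)$, again uniformly. ∎

Let $k_n(x,x')$ be the transition density in the coordinate $x=\sqrt n(\Theta-\hat\Theta_n)\in\mathcal T$. Let $k(x,\cdot)$ be the $N(\Lambda x,I+\Lambda)$ density.

**Lemma 4.3.** *Under (C4), $\int|k_n(x,x')-k(x,x')|\,dx'\to0$ uniformly for $x$ in bounded sets.*

*Proof.* It suffices to consider a sequence $x_n\to x$, with corresponding states $\Theta_n$. By (4.2),

$$x'=\sqrt n\{F_n(\Theta_n)-\hat\Theta_n\}+\sqrt n\{T-F_n(\Theta_n)\}+L\sqrt n(U_n-I)L^T.$$

The first term tends to $\Lambda x$ by Lemma 4.1.

The imputations have density proportional to $\exp\{-\frac n2\operatorname{tr}(\Theta^{-1}T)\}$. Differentiating their expectation with respect to $\Theta$ gives

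$$n\operatorname{Var}\langle A,T\rangle_\Theta=\langle A,F_n'(\Theta)A\rangle_\Theta,\qquad A\in\mathcal T.$$

So the covariance of the second term tends to $\Lambda$. Diagonalize any fixed linear functional of that term row by row. It takes the form $\sum_l\{\alpha_l\xi_l+\beta_l(\xi_l^2-1)\}$, with independent standard normal $\xi_l$ and $\max_l|\beta_l|=O(n^{-1/2})$. Its log characteristic function at $t$ is

$$-\tfrac{t^2}2\sum_l(\alpha_l^2+2\beta_l^2)\,(1+o(1)).$$

Hence the sum $X_n$ of the first two terms converges weakly to $N(\Lambda x,\Lambda)$, and $T\to\Theta^*$ in probability.

The map $A\mapsto LAL^T$ is an isometry from $(\mathcal T,\langle\cdot,\cdot\rangle_I)$ onto $(\mathcal T,\langle\cdot,\cdot\rangle_T)$. So the conditional law of $x'$ given $T$ is within $o_P(1)$ of $N(X_n,I)$ in total variation. The density of the mixture $\mathbb E\,N(X_n,I)$ converges pointwise to $k(x,\cdot)$. Scheffé's lemma completes the proof. ∎

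**Theorem 4.1.** *Under (C4), the data augmentation kernels $K_n$ satisfy*

$$\lim_{n\to\infty}\rho(K_n)=\lambda_{\max}(\Lambda)\le1-q.$$

*Proof.* Conditions (C1) and (C2) hold for large $n$, so the posterior is proper.

On $L^2(\mathcal T,dx)$, let $\mathcal A_n$ have kernel $\{k_n(x,x')k_n(x',x)\}^{1/2}$, extended by zero off the state space. Define $\mathcal A$ from $k$ in the same way. By reversibility, $\mathcal A_n$ is unitarily equivalent to $K_n\oplus0$. In particular $0\preceq\mathcal A_n\preceq I$.

The kernel $k$ is a reversible Gaussian autoregression. By Mehler's formula, $\mathcal A$ is compact, and its eigenvalues are the monomials in the eigenvalues of $\Lambda$. Its second largest eigenvalue is $\lambda_{\max}(\Lambda)$. The second min-max value of $\mathcal A_n$ is $\rho(K_n)$, and min-max values are 1-Lipschitz in operator norm. So it suffices to prove $\|\mathcal A_n-\mathcal A\|\to0$.

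Let $\Pi_r$ be multiplication by the indicator of $\{\|x\|\le r\}$. Replace the two square-root factors of the kernel one at a time. The Cauchy–Schwarz inequality, the bound $(\sqrt u-\sqrt v)^2\le|u-v|$ and Lemma 4.3 give

$$\|\Pi_r(\mathcal A_n-\mathcal A)\Pi_r\|\le2\sup_{\|x\|\le r}\Big(\int|k_n(x,x')-k(x,x')|\,dx'\Big)^{1/2}\to0.$$

Now fix $\eta>0$, and take $r$ at least as large as in Lemma 4.2. Let $f$ vanish on $\{\|x\|\le r\}$. By symmetry and the Cauchy–Schwarz inequality,

$$\langle f,\mathcal A_nf\rangle\le2\iint_{\ell_n(x')\ge\ell_n(x)}|f(x)|\sqrt{k_n(x,x')}\;|f(x')|\sqrt{k_n(x',x)}\,dx\,dx'\le2\sqrt\eta\,\|f\|^2.$$

Since $\mathcal A_n^2\preceq\mathcal A_n$, we get $\|\mathcal A_n(I-\Pi_r)\|^2\le2\sqrt\eta$. Therefore

$$\limsup_n\|\mathcal A_n-\mathcal A\|\le2(2\sqrt\eta)^{1/2}+2\|\mathcal A(I-\Pi_r)\|.$$

The last term vanishes as $r\to\infty$, because $\mathcal A$ is compact. Finally let $\eta\to0$. ∎

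## Appendix A: Uniform bound on the completed Gram matrix

**Proposition A.1.** *Let $\mathcal W$ be regular, and let $\bar M=(0,M)\in\mathbb R^{n\times(p+d)}$. There is $\kappa<\infty$ such that, for all $w\in\mathcal W$ and all $M$,*

$$\kappa^{-1}(I+\bar M^T\bar M)\preceq G\preceq\kappa(I+\bar M^T\bar M).\tag{A.1}$$

*Consequently, for all $B$,*

$$R_B^TGR_B\preceq\kappa(I+M^TM+B^TB),\tag{A.2}$$

*and*

$$G_{xx}\succeq\kappa^{-1}I,\qquad\kappa^{-1}(I+M^TM)\preceq S\preceq\kappa(I+M^TM).\tag{A.3}$$

*Proof.* Let $Z_w$ have rows $\sqrt{w_i}\,z_i^T$, with the missing entries set to zero. Then $G=\Psi+(Z_w+\bar M)^T(Z_w+\bar M)$, and $Z_w$ is bounded on $\mathcal W$. The upper bound in (A.1) follows from

$$v^TGv\le(\|\Psi\|+2\|Z_w\|^2)\|v\|^2+2\|\bar Mv\|^2.$$

For the lower bound, regularity gives $\epsilon\|v\|^2\le v^TGv$, while

$$\|\bar Mv\|^2\le2v^TGv+2\|Z_w\|^2\|v\|^2.$$

Conjugating (A.1) by $R_B$ gives (A.2). Principal submatrices and Schur complements preserve the semidefinite order, which gives (A.3). ∎

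## Appendix B: Other technical results

The first result is a version of the Lyapunov criterion for a Poincaré inequality [2, 20]. We include a proof because the invariant measure is not assumed finite. For a kernel $K$ that is reversible with respect to $\pi$, put

$$\mathcal E(f)=\tfrac12\iint\{f(x)-f(x')\}^2\,\pi(dx)K(x,dx').$$

**Proposition B.1.** *Let $K$ be reversible with respect to a nonzero measure $\pi$. Suppose that $KV\le\gamma V+b$, where $1\le V<\infty$, $0\le\gamma<1$ and $b>0$. Suppose also that every sublevel set $A$ of $V$ satisfies*

$$\pi(A)<\infty,\qquad\inf_\alpha\int_A(f-\alpha)^2\,d\pi\le C_A\,\mathcal E(f)\quad\text{for all bounded }f.\tag{B.1}$$

*Then $\pi$ is finite and, after normalization, $\operatorname{Var}_\pi f\le C\mathcal E(f)$ on $L^2(\pi)$.*

*Condition (B.1) holds if $A$ is compact, $\pi$ has a continuous density, and $K$ has a positive lower semicontinuous density.*

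*Proof.* Let $R=2b/(1-\gamma)$ and $A=\{V\le R\}$. For $N>R$, the function $\phi=(N-V)_+$ is integrable, and $K\phi\ge(N-\gamma V-b)1_{\{V\le N\}}$. Invariance of $\pi$ gives

$$\int_{V\le N}\{(1-\gamma)V-b\}\,d\pi\le0.$$

The integrand is at least $-b$ on $A$ and at least $b$ off $A$. So $\pi(R<V\le N)\le\pi(A)$ for all $N$, and $\pi$ is finite. Normalize it.

Integrate the inequality

$$2f(x)f(x')\le f(x)^2\frac{V(x')}{V(x)}+f(x')^2\frac{V(x)}{V(x')}.$$

By reversibility, $\langle f,Kf\rangle\le\int f^2(KV/V)\,d\pi$. Also $KV/V\le(1+\gamma)/2+b1_A$. Apply this to $f-\alpha$, minimize over $\alpha$ and use (B.1). We obtain

$$\tfrac{1-\gamma}2\operatorname{Var}_\pi f\le(1+bC_A)\,\mathcal E(f).$$

This extends from bounded $f$ to $L^2(\pi)$ by density.

Under the hypotheses of the last claim, $k(x,x')\ge\epsilon\pi(x')$ on $A\times A$ for some $\epsilon>0$. Hence $\mathcal E(f)\ge\epsilon\pi(A)\inf_\alpha\int_A(f-\alpha)^2d\pi$. ∎

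**Proposition B.2.** *Let $K$ have stationary law $\pi$ and $\rho(K)<1$. Suppose there is $r\in(1,2]$ such that $h_x=dK(x,\cdot)/d\pi$ exists and lies in $L^r(\pi)$ for every $x$. Then $K$ is geometrically ergodic.*

*Proof.* The operator $h\mapsto(K^*)^th-\int h\,d\pi$ has norm at most $2$ on $L^1(\pi)$ and at most $\rho(K)^t$ on $L^2(\pi)$. By the Riesz–Thorin theorem,

$$\|(K^*)^th_x-1\|_1\le2\rho(K)^{2t(1-1/r)}\|h_x\|_r.$$

Here $(K^*)^th_x$ is the density of $K^{t+1}(x,\cdot)$. ∎

**Proposition B.3.** *Let the errors be normal, $\Psi=0$ and $a\ge1$. Suppose there is $v\in\mathbb R^{p+d}$, with its last $d$ coordinates all nonzero, such that $z_i^Tv=0$ for every $i\in\mathcal C$. Then the posterior is improper.*

*Proof.* Reparametrize $\theta$ by $(\theta_-,\beta,\sigma^2)$. Here $\theta_-=(B_-,\Sigma_-)$ describes the first $d-1$ responses, and $(\beta,\sigma^2)$ describes the regression of $y_{id}$ on the other coordinates of $z_i$. The prior density becomes $|\Sigma_-|^{1-a}(\sigma^2)^{-a}$.

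Scale $v$ to the form $(-\beta^*,1)$. Restrict $\theta_-$ to a compact set with nonempty interior, and $\sigma$ to $[0,1]$. Restrict $\beta$ to a closed ball around $\beta^*$ on which its response coordinates stay nonzero.

At $\sigma=0$, the null space of $\Sigma$ is spanned by a vector with no zero entry. So every proper principal submatrix of $\Sigma$ is positive definite throughout this compact region. The likelihood of the incomplete rows is therefore bounded below there. The same is true of the density of the first $d-1$ responses in the complete rows.

The remaining factor of the likelihood is proportional to

$$\sigma^{-n_0}\exp\{-\|Z(\beta-\beta^*)\|^2/(2\sigma^2)\},$$

where $Z$ has $n_0$ rows. The part of the ball on which $\|Z(\beta-\beta^*)\|\le\sigma$ has volume at least a constant times $\sigma^{n_0}$. So the posterior mass is at least a constant times $\int_0^1(\sigma^2)^{-a}\,d\sigma^2=\infty$. ∎

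## References

1. F. Ascolani and G. Zanella. Dimension-free mixing times of Gibbs samplers for Bayesian hierarchical models. *Ann. Statist.* 52, 2024. arXiv:2304.06993.
2. D. Bakry, F. Barthe, P. Cattiaux and A. Guillin. A simple proof of the Poincaré inequality for a large class of probability measures. *Electron. Commun. Probab.* 13, 2008.
3. S. K. Bhattacharya, K. Khare and S. Pal. Geometric ergodicity of Gibbs samplers for the Horseshoe and its regularized variants. arXiv:2101.00366, 2021.
4. P. Bougerol and N. Picard. Strict stationarity of generalized autoregressive processes. *Ann. Probab.* 20, 1992.
5. I. Chlebicka, K. Łatuszyński and B. Miasojedow. Solidarity of Gibbs samplers: the spectral gap. *Ann. Appl. Probab.* 35, 2025.
6. A. P. Dempster, N. M. Laird and D. B. Rubin. Maximum likelihood from incomplete data via the EM algorithm. *J. R. Stat. Soc. B* 39, 1977.
7. Y. Hamura. Efficiency of Markov chains for Bayesian linear regression models with heavy-tailed errors. *J. Multivariate Anal.* 211, 2026.
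8. J. P. Hobert, Y. J. Jung, K. Khare and Q. Qin. Convergence analysis of MCMC algorithms for Bayesian multivariate linear regression with non-Gaussian errors. *Scand. J. Stat.* 45, 2018.
9. R. Holley and D. Stroock. Logarithmic Sobolev inequalities and stochastic Ising models. *J. Stat. Phys.* 46, 1987.
10. R. A. Hughes, I. R. White, S. R. Seaman, J. R. Carpenter, K. Tilling and J. A. C. Sterne. Joint modelling rationale for chained equations. *BMC Med. Res. Methodol.* 14, 2014.
11. K. Kamatani. Local consistency of Markov chain Monte Carlo methods. *Ann. Inst. Statist. Math.* 66, 2014.
12. H. Li, Q. Qin and G. L. Jones. Convergence analysis of data augmentation algorithms for Bayesian robust multivariate linear regression with incomplete data. arXiv:2212.01712, 2022.
13. C. Liu. Bayesian robust multivariate linear regression with incomplete data. *J. Amer. Statist. Assoc.* 91, 1996.
14. J. Liu, A. Gelman, J. Hill, Y.-S. Su and J. Kropko. On the stationary distribution of iterative imputations. *Biometrika* 101, 2014.
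15. J. S. Liu, W. H. Wong and A. Kong. Covariance structure of the Gibbs sampler with applications to the comparisons of estimators and augmentation schemes. *Biometrika* 81, 1994.
16. S. Pal and K. Khare. Geometric ergodicity for Bayesian shrinkage models. *Electron. J. Stat.* 8, 2014.
17. J. C. Román and J. P. Hobert. Convergence analysis of the Gibbs sampler for Bayesian general linear mixed models with improper priors. *Ann. Statist.* 40, 2012.
18. S. K. Sahu and G. O. Roberts. On convergence of the EM algorithm and the Gibbs sampler. *Stat. Comput.* 9, 1999.
19. J. L. Schafer. *Analysis of Incomplete Multivariate Data*. Chapman & Hall, 1997.
20. A. Taghvaei and P. G. Mehta. On the Lyapunov Foster criterion and Poincaré inequality for reversible Markov chains. *IEEE Trans. Automat. Control* 67, 2022.
21. M. A. Tanner and W. H. Wong. The calculation of posterior distributions by data augmentation. *J. Amer. Statist. Assoc.* 82, 1987.
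22. S. van Buuren and K. Groothuis-Oudshoorn. mice: Multivariate imputation by chained equations in R. *J. Stat. Softw.* 45, 2011.
23. D. A. van Dyk and X.-L. Meng. Cross-fertilizing strategies for better EM mountain climbing and DA field exploration: a graphical guide book. *Statist. Sci.* 25, 2010.
24. J. Zhu and T. E. Raghunathan. Convergence properties of a sequential regression multiple imputation algorithm. *J. Amer. Statist. Assoc.* 110, 2015.
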